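\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\FF{\mathbb F}
\newcommand\E{\mathbb E}
\newcommand\PP{\mathbb P}
\DeclareMathOperator{\Ent}{Ent}

\begin{document}

\title[Tverberg partitions with tolerance]{Tverberg partitions with tolerance for any number of parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Tverberg partition of a map from a simplex to $\R^d$ into $r$ parts has tolerance $t$ if it remains a Tverberg partition after the removal of any $t$ vertices.
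The number of vertices needed has been studied in two separate regimes, for small $t$ and for $t\to\infty$ with $r$ and $d$ fixed, and connecting the two was posed as an open problem.
We prove one bound for all parameters: for every continuous map and every $r$, prime power or not, $rt+O(rd\sqrt t\,)$ vertices suffice, up to logarithmic factors in the second term.
None of the three exponents in this term can be lowered, although a gap remains for intermediate $t$.
As a consequence, the bound of Sober\'on and Strausz holds for continuous maps and every $r\geq3$ as soon as $t\geq C\log^3(rd)$, with an absolute constant $C$.
\end{abstract}

\maketitle

\section{Introduction and statement of the main results}
\label{sec:intro}

Tverberg~\cite{Tverberg} proved in 1966 that any $(r-1)(d+1)+1$ points in $\R^d$ can be divided into $r$ parts whose convex hulls intersect.
This is a statement about affine maps of a simplex, and it stays true for continuous maps when $r$ is a prime power, by results of B\'ar\'any, Shlosman and Sz\H{u}cs~\cite{BSS}, \"Ozaydin~\cite{Oezaydin} and Volovikov~\cite{Volovikov}.
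For all other $r$ the continuous version fails in high dimensions~\cite{MW,Frick,BFZ}.

\medskip
A Tverberg partition may be destroyed by the loss of a single point.
How many points are needed for a partition which survives the loss of any $t$ of them?
For a finite set $V$ we denote by $\Delta_V$ the simplex with the vertex set $V$.
A partition of $V$ into $r$ parts is the same as a {\em labelling} of $V$, that is, an element of $[r]^V$.

\begin{definition}
Let $r\geq2$, $d\geq1$ and $t\geq0$ be integers, and let $f\colon\Delta_V\longrightarrow\R^d$ be a continuous map.
A partition $(V_1,\dots,V_r)$ of $V$ is a {\em Tverberg partition of $f$ with tolerance $t$} if
\[
f(\Delta_{V_1-R})\cap\dots\cap f(\Delta_{V_r-R})\neq\emptyset
\qquad\text{for every $R\subseteq V$ with $|R|\leq t$}.
\]
For $t=0$ we speak of a {\em Tverberg partition}.
Let $N(r,d,t)$ be the least $n$ such that for $|V|=n$ every continuous map $\Delta_V\longrightarrow\R^d$ has a Tverberg partition into $r$ parts with tolerance $t$.
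The same number for affine maps is denoted by $N_{\mathrm{aff}}(r,d,t)$.
\end{definition}

The subject starts with Larman~\cite{Larman}, who showed in 1972 that $N_{\mathrm{aff}}(2,d,1)\leq2d+3$.
Sober\'on and Strausz~\cite{SS} generalised his result to
\begin{equation}\label{eq:SS}
N_{\mathrm{aff}}(r,d,t)\ \leq\ (t+1)(r-1)(d+1)+1 .
\end{equation}
In the other direction, any $\lfloor d/2\rfloor$ of finitely many points on the moment curve span a face of their convex hull.
For such points every part needs more than $t+\lfloor d/2\rfloor$ elements, and so, as observed by Sober\'on~\cite{Soberon2015},
\begin{equation}\label{eq:lower}
N(r,d,t)\ \geq\ N_{\mathrm{aff}}(r,d,t)\ \geq\ rt+r\big(\lfloor d/2\rfloor+1\big).
\end{equation}

For large $t$ it is the lower bound which has the correct leading term.
Garc\'ia-Col\'in, Raggi and Rold\'an-Pensado~\cite{GRR} proved that $N_{\mathrm{aff}}(r,d,t)=rt+o(t)$ for fixed $r$ and $d$.
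Using random partitions, Sober\'on~\cite{Soberon2018} bounded the error term by $r^2\sqrt{dt}+r^3d$, up to logarithmic factors.
His argument depends on Sarkaria's tensor construction, which is available only for affine maps.
For more on the history consult the survey~\cite{BS}.

\medskip
Continuous maps were treated in the recent paper~\cite{Tol}.
There it is shown that~\eqref{eq:SS} holds for $N(r,d,t)$ when $r$ is a prime power, and that for fixed $r,d\geq2$
\begin{equation}\label{eq:asymptotic}
N(r,d,t)\ =\ rt+\Theta_{r,d}\big(t^{\frac12-\frac1{2d}}\big).
\end{equation}
It is also shown that for every $r$ the bound~\eqref{eq:SS} holds for continuous maps once $t$ exceeds a threshold $T_r$.
Two problems are raised in~\cite[Sec.\,7]{Tol}.
The first is to connect the regime of small tolerance with the asymptotic regime~\eqref{eq:asymptotic}.
The second is to find out how small the threshold can be.

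\medskip
Our main result is a bound for all $r$, $d$ and $t$ at once.
Throughout the paper logarithms are natural.

\begin{theorem}\label{th:main}
There is an absolute constant $C$ such that for all integers $r\geq2$, $d\geq1$ and $t\geq1$
\[
N(r,d,t)\ \leq\ rt+C\,rd\sqrt t\,\log(rd)\,(1+\log t)^{3/2}.
\]
Moreover, if $|V|$ is at least the right-hand side and $f\colon\Delta_V\longrightarrow\R^d$ is continuous, then more than half of all labellings of $V$ are Tverberg partitions of $f$ with tolerance $t$.
\end{theorem}

For bounded $t$ this is within a factor $O(\log(rd))$ of the lower bound~\eqref{eq:lower}.
At the other end it gives $N(r,d,t)=(1+o(1))\,rt$ whenever $t/(d^2\log^4(rd))\to\infty$, where $r$ and $d$ may grow with $t$.
Thus the tolerance at which the asymptotic regime is reached depends only polylogarithmically on the number of parts.
The theorem also determines the best exponents in a uniform error term.

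\begin{corollary}\label{cor:exponents}
Let $a,b,c$ be real numbers.
A bound
\[
N(r,d,t)\ \leq\ rt+O\big(r^a d^{\,b}t^c\big)\qquad\text{for all $r\geq2$, $d\geq1$, $t\geq1$}
\]
holds if $a>1$, $b>1$ and $c>\frac12$.
It fails if $a<1$, or $b<1$, or $c<\frac12$.
\end{corollary}

When the parameters grow together, Theorem~\ref{th:main} improves the bounds quoted above even for affine maps, see Table~\ref{tab:bounds}.

\begin{table}[ht]
\centering\small
\begin{tabular}{@{}llll@{}}
\toprule
 & number of vertices & maps & $r=d=t$\\
\midrule
\cite{SS,Tol} & $(t+1)(r-1)(d+1)+1$ & affine; continuous for prime powers & $r^3$\\
\cite{Soberon2018} & $rt+r^2\sqrt{dt}+r^3d$ & affine & $r^4$\\
Theorem~\ref{th:main} & $rt+rd\sqrt t$ & continuous & $r^{5/2}$\\
\bottomrule
\end{tabular}\vspace{5pt}
\caption{\small Upper bounds which hold for all $d$ and $t\geq1$. Constants and logarithms are suppressed in the error terms and in the last column.}
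\label{tab:bounds}
\end{table}

For the second problem we obtain a threshold which is polylogarithmic in $r$ and $d$.

\begin{corollary}\label{cor:threshold}
There is an absolute constant $C'$ such that for all integers $r\geq3$, $d\geq1$ and $t\geq C'\log^3(rd)$
\[
N(r,d,t)\ \leq\ (t+1)(r-1)(d+1)+1 .
\]
\end{corollary}

Two things are not achieved here.
First, we do not determine the order of $N(r,d,t)$ for intermediate $t$.
For $t=d$ the upper bound of Theorem~\ref{th:main} and the lower bound~\eqref{eq:lower} differ by a factor $\sqrt d$, up to logarithms.
Second, unlike $T_r$, the threshold of Corollary~\ref{cor:threshold} depends on $d$, and we do not know whether an absolute constant suffices.

\medskip
Theorem~\ref{th:main} is deduced from two statements.
The first one is topological and concerns tolerance zero.
For affine maps and random points, questions of this kind were studied by De Loera and Hogan~\cite{DH}.

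\begin{theorem}\label{th:random}
There is an absolute constant $C_0$ with the following property.
Let $r\geq2$ and $d\geq1$ be integers, let $|U|\geq C_0\,rd\log(rd)$, and let $f\colon\Delta_U\longrightarrow\R^d$ be continuous.
Then at least half of all labellings in $[r]^U$ are Tverberg partitions of $f$.
\end{theorem}

The second one is combinatorial.
For $B\subseteq[r]^V$ and $U\subseteq V$ let $B|_U\subseteq[r]^U$ be the set of restrictions to $U$ of the labellings in $B$.

\begin{theorem}\label{th:projections}
Let $n\geq n_0\geq r\geq2$ be integers, let $|V|=n$, and let $B\subseteq[r]^V$ satisfy $\big|B|_U\big|\leq\frac12r^{|U|}$ for every $U\subseteq V$ with $|U|\geq n_0$.
Then
\[
|B|\ \leq\ e\,(r-1)^n\Big(1+\frac nA\log\frac r{r-1}\Big)^{A}
\qquad\text{for every}\qquad
A\ \geq\ 100\,\Big(\frac{n_0}r\Big)^2\log^2\frac{2en}{n_0}.
\]
\end{theorem}

The closest earlier result is the extension of the Sauer--Shelah lemma by Karpovsky and Milman~\cite{KM}.
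It assumes only that $B|_U\neq[r]^U$ for $|U|=n_0$, and it bounds $|B|/(r-1)^n$ by a polynomial in $n$ of degree $n_0-1$.
In our application $n_0$ is at least of order $rd$.
The gain in Theorem~\ref{th:projections} is that the exponent $A$ is governed by the ratio $n_0/r$.

\medskip
In Section~\ref{sec:sparse} we use Morse theory to find Tverberg partitions which avoid a given sparse family of patterns.
Section~\ref{sec:entropy} establishes an entropy inequality for labellings with small projections.
The results stated above are derived from these two in Section~\ref{sec:proofs}.

\section{Tverberg partitions avoiding a sparse family}
\label{sec:sparse}

In this section $f\colon\Delta_U\longrightarrow\R^d$ is a fixed continuous map.
A set $T\subseteq U\times[r]$ is a {\em Tverberg set} if the sets $T_i:=\{v:(v,i)\in T\}$ are pairwise disjoint and $f(\Delta_{T_1})\cap\dots\cap f(\Delta_{T_r})\neq\emptyset$.
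Tverberg partitions with forbidden pairs of vertices were studied by Hell~\cite{Hell} and Engstr\"om~\cite{Engstrom}.
We need forbidden patterns of all sizes, under an assumption on their total weight only.

\begin{theorem}\label{th:sparse}
Let $r\geq2$ and $d\geq1$ be integers, let $|U|\geq10^6\,r(d+1)$, and put $p:=1000(d+1)/|U|$.
Let $\mathcal G$ be a family of non-empty subsets of $U\times[r]$ with
\[
\sum_{G\in\mathcal G}p^{|G|}\ \leq\ d+1 .
\]
Then there is a Tverberg set with at most $124\,r(d+1)$ elements which contains no member of $\mathcal G$.
\end{theorem}

The proof starts from a fractional labelling which is invariant under a group of permutations of the labels, and moves towards integral ones while controlling a multilinear polynomial.
This idea is familiar from pipage rounding~\cite{AS}.
We have to round a whole family of points, and for this we bound Morse indices from below, in the manner of Andreotti and Frankel~\cite{AF}.
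The last step is the Euler class argument of \"Ozaydin and Volovikov~\cite{Oezaydin,Volovikov}.

\subsection{Fractional labellings}

Let $q$ be the power of two with $r\leq q<2r$, let $\Gamma$ be the elementary abelian group of order $q$, and regard $[r]$ as a subset of $\Gamma$.
The group $\Gamma$ acts on $\Omega:=U\times\Gamma$ by translation of the second coordinate.
Let $\mathcal K$ consist of all translates of the members of $\mathcal G$ and of all pairs $\{(v,i),(v,j)\}$ with $v\in U$ and $i\neq j$.
Set
\[
k:=(q-1)(d+1)\qquad\text{and}\qquad\kappa:=30\,q(d+1)+\tfrac12 .
\]
We consider the following $\Gamma$-invariant functions of $y\in\R^\Omega$:
\[
\Psi(y):=\sum_{K\in\mathcal K}\prod_{x\in K}y_x,\qquad
s(y):=\frac1\kappa\sum_{x\in\Omega}y_x^2,\qquad
\Theta(y):=\Psi\big(4e^{2-2s(y)}\,y\big).
\]
They will be used on the polytope
\[
P:=\Big\{y\in[0,1]^\Omega:\sum_{x\in\Omega}y_x=\kappa\Big\},
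\]
where $0<s\leq1$.
Let $y^0\in P$ be the point all of whose coordinates equal $\kappa/|\Omega|$.
Since $4e^2\kappa/|\Omega|\leq124e^2(d+1)/|U|\leq p$, the assumptions of Theorem~\ref{th:sparse} give
\begin{equation}\label{eq:start}
\Theta(y^0)\ \leq\ q\sum_{G\in\mathcal G}p^{|G|}+\frac{|U|\,q^2p^2}{2}\ \leq\ q(d+1)+q(d+1)\ <\ \frac\kappa3 .
\end{equation}
A coordinate $x\in\Omega$ is {\em fractional} at $y$ if $0<y_x<1$.

\begin{lemma}\label{lem:index}
Let $y\in P$ and $s(y)\leq\frac34$.
Then there is a linear subspace $L\subseteq\R^\Omega$ of dimension at least $k+1$ such that every $u\in L$ is supported on the fractional coordinates and satisfies
\[
\sum_xu_x=0,\qquad\sum_xy_xu_x=0,\qquad\frac{d^2}{d\tau^2}\Big|_{\tau=0}\Theta(y+\tau u)\leq0 .
\]
\end{lemma}

\begin{proof}
With $y$ fixed, put $\psi(z):=\Psi(4e^{2-2s(y)}z)$.
This is a multilinear polynomial in $z$ with non-negative coefficients.
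Let $\psi_x\geq0$ be its partial derivatives at $y$, let $\psi''$ be its Hessian at $y$, and put $\alpha:=\frac8\kappa\sum_xy_x\psi_x$.
If $\sum_xy_xu_x=0$, then $s(y+\tau u)=s(y)+\tau^2\|u\|^2/\kappa$, and therefore
\[
\Theta(y+\tau u)=\psi\Big(y+\tau u-\frac{2\tau^2\|u\|^2}{\kappa}\,y+O(\tau^3)\Big).
\]
For such $u$ the second derivative in the statement equals
\[
Q(u):=\psi''(u,u)-\tfrac\alpha2\|u\|^2 .
\]

Let $J$ be the set of fractional coordinates $x$ with $\psi_x\leq\alpha$.
The sum of the $y_x$ over all fractional coordinates is at least $\sum_xy_x(1-y_x)=(1-s(y))\kappa\geq\frac\kappa4$.
By the definition of $\alpha$, the sum of the $y_x$ over all coordinates with $\psi_x>\alpha$ is at most $\frac\kappa8$.
Hence
\begin{equation}\label{eq:mass}
\sum_{x\in J}y_x\ \geq\ \frac\kappa8 .
\end{equation}

We study $Q$ on $\R^J$ in the coordinates $w_x:=u_x/\sqrt{y_x}$.
The Hessian at $y$ of the monomial $\prod_{x\in K}z_x$, evaluated on $u\in\R^J$, is
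\[
\Big(\prod_{x\in K}y_x\Big)\bigg[\Big(\sum_{x\in K\cap J}\frac{u_x}{y_x}\Big)^2-\sum_{x\in K\cap J}\frac{u_x^2}{y_x^2}\bigg].
\]
Dropping the square and summing over the monomials of $\psi$ gives $\psi''(u,u)\geq-\sum_{x\in J}\psi_xw_x^2\geq-\alpha\|w\|^2$.
As $\|u\|\leq\|w\|$, all eigenvalues of $Q$ in the coordinates $w$ are at least $-\frac32\alpha$.
On the other hand, $\psi''$ has zero diagonal because $\psi$ is multilinear.
So by~\eqref{eq:mass} the trace of $Q$ is
\[
-\frac\alpha2\sum_{x\in J}y_x\ \leq\ -\frac{\alpha\kappa}{16}.
\]
If $\alpha>0$, it follows that $Q$ has at least $\frac\kappa{24}$ negative eigenvalues.
If $\alpha=0$, then $Q$ vanishes on $\R^J$, and $|J|\geq\frac\kappa8$ by~\eqref{eq:mass}.
In both cases $Q\leq0$ on a subspace of $\R^J$ of dimension at least
\[
\frac\kappa{24}\ \geq\ \frac54\,q(d+1)\ \geq\ q(d+1)+1\ \geq\ k+3 .
\]
We obtain $L$ by imposing the two linear equations on this subspace.
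\end{proof}

\subsection{A highly connected pair}

All cohomology has coefficients in $\FF_2$, and $H^*_\Gamma$ denotes the cohomology of the Borel construction.

\begin{proposition}\label{prop:X}
There are a compact $\Gamma$-space $X$ and a continuous equivariant map $y\colon X\longrightarrow P$ such that
\begin{enumerate}
\item[\rm(A)] $s>\frac23$ and $\Theta<\frac\kappa2$ on $y(X)$, and
\item[\rm(B)] the homomorphism $H^k(\mathrm B\Gamma)\longrightarrow H^k_\Gamma(X)$ is injective.
\end{enumerate}
\end{proposition}

\begin{proof}
On the torus $(\R/\pi\Z)^\Omega$ consider the functions $y_x(\theta):=\sin^2\theta_x$.
The critical values of $\sum_xy_x$ are integers, and so
\[
M:=\Big\{\theta:\sum_xy_x(\theta)=\kappa\Big\}
\]
is a closed smooth manifold.
The group $\Gamma$ acts on $M$ by permuting coordinates, and $y\colon M\longrightarrow P$ is equivariant.
We view $s$ and $\Theta$ as functions on $M$, and we fix a Riemannian metric.

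\smallskip
{\em Step 1: The spaces.}
By Sard's theorem $\Theta$ has a regular value $c\in(\frac\kappa3,\frac\kappa2)$.
The open set $O:=\{\Theta<c\}\subseteq M$ is invariant.
By~\eqref{eq:start} it contains a point all of whose coordinates are equal, and this point is fixed by $\Gamma$.
For $\varepsilon>0$ the invariant function
\[
h:=-s+\frac{\varepsilon}{c-\Theta}
\]
on $O$ has compact sublevel sets.

We claim that for small $\varepsilon$ every critical point of $h$ satisfies
\begin{equation}\label{eq:barrier}
\frac\varepsilon{c-\Theta}\ <\ \frac1{24}.
\end{equation}
Since $c$ is a regular value, there are $\gamma,\delta>0$ with $\|d\Theta\|\geq\gamma$ wherever $|\Theta-c|\leq\delta$.
At a point where~\eqref{eq:barrier} fails we have $c-\Theta\leq24\varepsilon$.
If $24\varepsilon\leq\delta$, then at this point $\|dh\|\geq\gamma/(576\varepsilon)-\max_M\|ds\|$, which is positive for small $\varepsilon$.
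This proves the claim.

Fix such an $\varepsilon$, choose a regular value $a\in(-\frac{17}{24},-\frac23)$ of $h$, and put $X:=\{h\leq a\}$.
On $X$ we have $s\geq-a>\frac23$ and $\Theta<c$, which is (A).

\smallskip
{\em Step 2: The critical points outside $X$.}
Let $\theta\in O-X$ be a critical point of $h$.
By~\eqref{eq:barrier} we have $s(\theta)<\frac{17}{24}+\frac1{24}=\frac34$.
Let $L$ be the subspace which Lemma~\ref{lem:index} provides for $y=y(\theta)$.
If $x$ is fractional, then $y_x$ is a local coordinate on the corresponding circle.
Hence for $u\in L$ the segment $y+\tau u$ lifts, for small $|\tau|$, to a smooth curve in $M$ through $\theta$, and this embeds $L$ linearly into $T_\theta M$.

Along this curve $s'(0)=0$ and $h'(0)=0$, so $\Theta'(0)=0$.
Consequently, for $u\neq0$,
\[
h''(0)\ =\ -\frac{2\|u\|^2}\kappa+\frac{\varepsilon}{(c-\Theta)^2}\,\Theta''(0)\ <\ 0 .
\]
Thus the Hessian of $h$ at $\theta$ has at least $k+1$ negative eigenvalues.

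\smallskip
{\em Step 3: Conclusion.}
The critical points in $O-X$ form a compact set, by~\eqref{eq:barrier} and because $a$ is a regular value.
After a $C^2$-small perturbation of $h$ with compact support in $O-X$, which need not be invariant, all critical points in $O-X$ are non-degenerate and have index at least $k+1$, see~\cite[\S6 and \S22]{Milnor}.
So up to homotopy $O$ is obtained from $X$ by attaching cells of dimension at least $k+1$, and $H^i(O,X)=0$ for $i\leq k$.

The Serre spectral sequence of the Borel construction of the pair $(O,X)$ now gives $H^k_\Gamma(O,X)=0$.
Hence the restriction $H^k_\Gamma(O)\longrightarrow H^k_\Gamma(X)$ is injective.
Finally, $H^k(\mathrm B\Gamma)\longrightarrow H^k_\Gamma(O)$ is injective because $O$ has a fixed point.
This proves (B).
\end{proof}

\subsection{The test map}

\begin{proof}[Proof of Theorem~\ref{th:sparse}]
Let $X$ be as in Proposition~\ref{prop:X}.
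For $x\in\Omega$ define a continuous function on $X$ by
\[
\lambda_x:=\max\{0,\ y_x-\mu_x\},\qquad\text{where}\qquad
\mu_x:=\max\Big\{\frac12,\ \max_{x\in K\in\mathcal K}\ \min_{z\in K}y_z\Big\}.
\]
The map $\lambda\colon X\longrightarrow\R^\Omega$ is equivariant, since $\mathcal K$ is invariant.
Fix a point of $X$, and put $\sigma:=\{x:y_x>\frac12\}$ and $S:=\{x:\lambda_x>0\}\subseteq\sigma$.
The set $S$ has three properties.

First, $|S|\leq|\sigma|\leq2\kappa\leq124\,r(d+1)$.

Second, $S$ contains no member $K$ of $\mathcal K$, because $\lambda_x=0$ for an element $x\in K$ with the least value $y_x$.

Third, $S\neq\emptyset$.
Indeed, $y_x^2-\frac12y_x$ is at most $\frac12$ for $x\in\sigma$ and at most $0$ otherwise, and so $|\sigma|\geq(2s-1)\kappa>\frac\kappa3$.
The members of $\mathcal K$ which lie in $\sigma$ cover at most
\[
\sum_{K\subseteq\sigma}|K|\ \leq\ \sum_{K\in\mathcal K}2^{|K|-1}\prod_{x\in K}2y_x\ =\ \frac{\Psi(4y)}2\ \leq\ \frac{\Theta(y)}2\ <\ \frac\kappa4
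\]
elements.
Hence some $x\in\sigma$ lies in none of them.
For this element $\mu_x=\frac12$, and so $x\in S$.

\smallskip
For $i\in\Gamma$ let $m_i:=\sum_{v\in U}\lambda_{(v,i)}$ and
\[
\Phi_i:=\Big(m_i,\ m_i\,f\Big(\sum_{v\in U}\frac{\lambda_{(v,i)}}{m_i}\,v\Big)\Big)\in\R^{d+1},
\]
with $\Phi_i:=0$ when $m_i=0$.
These maps are continuous on $X$, as $f$ is bounded.
Let $W$ be the quotient of the regular representation $\R^\Gamma$ by the constant functions.
Then $(\Phi_i)_{i\in\Gamma}$ induces an equivariant map $\Phi\colon X\longrightarrow W^{\oplus(d+1)}$ to a representation of dimension $k$.

The representation $W$ is the sum of the non-trivial characters of $\Gamma$.
Therefore the top Stiefel--Whitney class of $W^{\oplus(d+1)}$ is a product of non-zero linear forms in the polynomial ring $H^*(\mathrm B\Gamma)$, and it is not zero.
By Proposition~\ref{prop:X}(B) it stays non-zero in $H^k_\Gamma(X)$, and so $\Phi$ has a zero.

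At a zero all the vectors $\Phi_i$ are equal.
Since $S\neq\emptyset$, the common value of the $m_i$ is positive.
Thus the faces spanned by the sets $\{v:(v,i)\in S\}$, $i\in\Gamma$, have images with a common point.
These sets are pairwise disjoint, because $\mathcal K$ contains all pairs $\{(v,i),(v,j)\}$.
Hence $S\cap(U\times[r])$ is a Tverberg set with the required properties.
\end{proof}

\section{Labellings with small projections}
\label{sec:entropy}

In this section $r$, $n_0$, $n$, $V$, $B$ and $A$ are as in Theorem~\ref{th:projections}.
We reveal the labels of a random element of $B$ in a random order and follow the conditional entropy of the next label.
Such conditioning is a known way to make a distribution close to a product, see~\cite{Montanari,RT}.
Here the assumption on $B$ keeps the distribution away from a product, and so the entropy has to keep decreasing.

\medskip
Write $\Ent$ for the Shannon entropy, and put
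\[
\beta:=\frac{5n_0}r\log\frac{2en}{n_0},\qquad\text{so that}\qquad A\geq4\beta^2 .
\]
Let $V'\subseteq V$ have $m\geq1$ elements, and let $Z=(Z_v)_{v\in V'}$ be a random labelling with values in $B|_{V'}$.
We attach to $Z$ the numbers
\[
\xi:=\frac1m\sum_{v\in V'}\Ent(Z_v)-\log(r-1),\qquad
g_v:=r\min_{i\in[r]}\PP(Z_v=i),\qquad
g:=\frac1m\sum_{v\in V'}g_v,
\]
and we call $\xi$ the {\em excess} of $Z$.
Note that $0\leq g_v\leq1$.

\begin{lemma}\label{lem:excess}
If $1\leq j\leq n$ and $jg\leq5n_0$, then $j\xi\leq\beta$.
\end{lemma}

\begin{proof}
The least likely value of $Z_v$ has the probability $a:=g_v/r$.
Using $-(1-a)\log(1-a)\leq a$ and $r\leq2(r-1)$ we get
\[
\Ent(Z_v)\ \leq\ a\log\frac1a+(1-a)\log\frac{r-1}{1-a}\ \leq\ \log(r-1)+\frac{g_v}r\log\frac{2e}{g_v},
\]
with the usual convention for $g_v=0$.
By concavity, $\xi\leq\frac gr\log\frac{2e}g$.
Put $x:=jg$.
Then $j\xi\leq\frac xr\log\frac{2ej}x\leq\frac xr\log\frac{10en}x$.
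The last expression increases with $x$ for $x\leq10n$, and at $x=5n_0$ it equals $\beta$.
\end{proof}

Let $v_1,\dots,v_m$ be a uniformly random ordering of $V'$, independent of $Z$, and let
\[
\eta_i:=\E\,\Ent\big(Z_{v_i}\mid Z_{v_1},\dots,Z_{v_{i-1}}\big)-\log(r-1),
\]
where the expectation is over the ordering.
Since conditioning does not increase entropy, $\xi=\eta_1\geq\eta_2\geq\dots\geq\eta_m$.

\begin{lemma}\label{lem:drop}
If $b\leq m$ is a positive integer with $bg\geq4n_0$, then $\eta_1+\dots+\eta_b\leq b\xi-\frac14$.
\end{lemma}

\begin{proof}
First fix the ordering.
Let $\nu$ be the distribution of $(Z_{v_1},\dots,Z_{v_b})$, let $\nu'$ be the product of its marginals, and let $\Sigma$ be the support of $\nu$.
By Jensen's inequality,
\begin{equation}\label{eq:KL}
\sum_{i=1}^b\Ent(Z_{v_i})-\Ent(Z_{v_1},\dots,Z_{v_b})
=\sum_{z\in\Sigma}\nu(z)\log\frac{\nu(z)}{\nu'(z)}\geq-\log\nu'(\Sigma)\geq1-\nu'(\Sigma).
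\end{equation}

The distribution of $Z_v$ is a mixture of the uniform distribution on $[r]$, with the weight $g_v$, and of some other distribution.
So $\nu'$ can be sampled as follows.
Put every $v\in\{v_1,\dots,v_b\}$ into a set $U$ independently with probability $g_v$.
Then label the vertices of $U$ uniformly, and the remaining ones according to the other distributions, all independently.
If the outcome lies in $\Sigma$, then its restriction to $U$ lies in $B|_U$.
Given $U$ with $|U|\geq n_0$, this has probability at most $\frac12$.
Hence $1-\nu'(\Sigma)\geq\frac12\,\PP(|U|\geq n_0)$.

Now we average over the ordering.
The left-hand side of~\eqref{eq:KL} becomes $b\xi-(\eta_1+\dots+\eta_b)$.
The variable $|U|$ is the sum of the indicators of the events $v_i\in U$, each of probability $g$.
Their covariances are non-positive, because $\E\,g_{v_i}g_{v_j}\leq g^2$ for $i\neq j$.
So $|U|$ has mean $bg\geq4n_0\geq8$ and variance at most $bg$.
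By Chebyshev's inequality $\PP(|U|<n_0)\leq\frac{16}{9bg}<\frac12$, and the lemma follows.
\end{proof}

For $m\geq1$ define $F_m\colon\R\longrightarrow\R$ by
\[
F_m(\xi):=\begin{cases}m\xi&\text{if }\xi\leq0,\\[2pt] A\log\big(1+m\xi/A\big)&\text{if }\xi\geq0.\end{cases}
\]
This function is increasing and concave.
For $\xi\geq0$ and $1\leq b<m$ it satisfies
\begin{equation}\label{eq:flow}
F_m(\xi)\ =\ F_b(\xi)+F_{m-b}\Big(\frac{\xi}{1+b\xi/A}\Big).
\end{equation}
Moreover, from $\log(1+x)\geq x-\frac{x^2}2$ for $x\geq0$ and from $A\geq4\beta^2$ we get
\begin{equation}\label{eq:taylor}
F_m(\xi)\ \geq\ m\xi-\tfrac18\qquad\text{whenever }m\xi\leq\beta .
\end{equation}

\begin{proposition}\label{prop:entropy}
Let $V'\subseteq V$ have $m\geq1$ elements, and let $Z$ be a random labelling with values in $B|_{V'}$ and with the excess $\xi$.
Then
\[
\Ent(Z)-m\log(r-1)\ \leq\ 1+F_m(\xi).
\]
\end{proposition}

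\begin{proof}
We use induction on $m$.
By the subadditivity of entropy the left-hand side is at most $m\xi$.
So if $m\xi\leq\beta$, the claim follows from~\eqref{eq:taylor}.
By Lemma~\ref{lem:excess} this covers the case $mg\leq5n_0$, and in particular the case $m=1$.

Assume now that $m\xi>\beta$, so that $\xi>0$ and $mg>5n_0$.
Put $b:=\lceil4n_0/g\rceil$.
Then $4n_0\leq bg\leq5n_0$, and hence $b<m$.
Lemmas~\ref{lem:excess} and~\ref{lem:drop} and the monotonicity of the $\eta_i$ give
\[
b\xi\leq\beta,\qquad\eta_1+\dots+\eta_b\leq b\xi-\frac14,\qquad\eta_{b+1}\leq\xi-\frac1{4b}.
\]
By~\eqref{eq:taylor} we have $b\xi-\frac14\leq F_b(\xi)$.
Since $(b\xi)^2\leq\frac A4$, we also have
\[
\eta_{b+1}\ \leq\ \xi-\frac{b\xi^2}A\ \leq\ \frac\xi{1+b\xi/A}.
\]

Condition on $v_1,\dots,v_b$ and on the labels of these vertices.
The labels on $V'':=V'-\{v_1,\dots,v_b\}$ then form a random labelling with values in $B|_{V''}$.
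Its excess $\xi''$ depends on the condition, and $\E\,\xi''=\eta_{b+1}$.
The chain rule, the induction hypothesis and the concavity of $F_{m-b}$ yield
\begin{align*}
\Ent(Z)-m\log(r-1)&\ \leq\ \eta_1+\dots+\eta_b+1+\E\,F_{m-b}(\xi'')\\
&\ \leq\ F_b(\xi)+1+F_{m-b}\Big(\frac\xi{1+b\xi/A}\Big).
\end{align*}
By~\eqref{eq:flow} the right-hand side equals $1+F_m(\xi)$.
\end{proof}

\section{Proofs of the main results}
\label{sec:proofs}

Theorem~\ref{th:random} follows from Section~\ref{sec:sparse} and Theorem~\ref{th:projections} from Section~\ref{sec:entropy}.
Together they show that very few labellings fail to be Tverberg partitions.
A labelling without tolerance $t$ has many restrictions which fail, and comparing the two counts gives Theorem~\ref{th:main}.

\subsection{Proof of Theorem~\ref{th:random}}

We use the theorem of Park and Pham~\cite{PP}, which was conjectured by Kahn and Kalai.
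Let $\mathcal F$ be a family of subsets of a finite set $Y$ which is closed under taking supersets, with $\mathcal F\neq\emptyset$ and $\emptyset\notin\mathcal F$.
It is {\em $p$-small} if there is a family $\mathcal G$ with $\sum_{G\in\mathcal G}p^{|G|}\leq\frac12$ such that every member of $\mathcal F$ contains a member of $\mathcal G$.
Let $Y_\rho$ be the random subset which contains each element independently with probability $\rho$.
The theorem says that there is an absolute constant $K_0$ with the following property.
If $\mathcal F$ is not $p$-small, if its minimal members have at most $\ell\geq2$ elements, and if $K_0\,p\log\ell\leq\rho\leq1$, then $\PP(Y_\rho\in\mathcal F)\geq\frac12$.

\medskip
Take $Y:=U\times[r]$ and $\ell:=124\,r(d+1)$.
Let $\mathcal F$ consist of the sets which contain a Tverberg set with at most $\ell$ elements, and let $p:=1000(d+1)/|U|$.
For a sufficiently large absolute constant $C_0$ we have $|U|\geq10^6\,r(d+1)$ and $K_0\,p\log\ell\leq\frac1r$.
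By Theorem~\ref{th:sparse} the family $\mathcal F$ is non-empty and not $p$-small.
Hence $\PP(Y_{1/r}\in\mathcal F)\geq\frac12$.

\medskip
In $Y_{1/r}$ every vertex receives a random set of labels.
We replace these sets, one vertex after another, by a single uniformly random label, as in McDiarmid's coupling~\cite{McDiarmid}.
Consider the step at a vertex $v$, and condition on the labels of all other vertices.
A Tverberg set uses at most one label of $v$.
So either the outcome lies in $\mathcal F$ regardless of $v$, or there is a set $I\subseteq[r]$ such that it lies in $\mathcal F$ exactly when $v$ receives a label from $I$.
In the second case the probability changes from $1-(1-\frac1r)^{|I|}$ to $\frac{|I|}r$, and so it does not decrease.
Thus a uniformly random labelling of $U$ contains a Tverberg set with probability at least $\frac12$, and such a labelling is a Tverberg partition.
\qed

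\subsection{Proof of Theorem~\ref{th:projections}}

We may assume that $B\neq\emptyset$.
Let $Z$ be uniformly distributed on $B$.
Its excess is at most $\log\frac r{r-1}$, and Proposition~\ref{prop:entropy} gives
\[
\log|B|\ =\ \Ent(Z)\ \leq\ n\log(r-1)+1+F_n\Big(\log\frac r{r-1}\Big).
\]
This is the asserted bound.
\qed

\subsection{Proof of Theorem~\ref{th:main}}

Put
\[
D:=\lceil C_0\,d\log(rd)\rceil,\qquad \ell:=1+\log t,\qquad s:=\big\lceil2000\,D\sqrt t\,\ell^{3/2}\big\rceil,\qquad A:=10^4D^2\ell^2,
\]
and let $n_0:=rD$ and $m:=rs$.
Then
\begin{equation}\label{eq:s}
s^2\ \geq\ 400\,A\ell t .
\end{equation}
Let $n:=|V|\geq rt+2m$, and let $\delta$ be the proportion of labellings of $V$ which are not Tverberg partitions of $f$ with tolerance $t$.
Since $2m$ is at most an absolute constant times $rd\sqrt t\,\log(rd)\,\ell^{3/2}$, it suffices to show that $\delta<\frac12$.

Choose a labelling of $V$ and a subset $V'\subseteq V$ with $m$ elements, uniformly and independently.
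Let $\delta'$ be the probability that the restriction of the labelling to $V'$ is not a Tverberg partition of $f|_{\Delta_{V'}}$.
We estimate $\delta'$ in terms of
\[
x:=m\log\frac r{r-1}\in[s,2s]\qquad\text{and}\qquad\varepsilon:=\frac s{s+t}.
\]

\smallskip
{\em The upper bound.}
Fix $V'$, and let $B\subseteq[r]^{V'}$ be the set of labellings which are not Tverberg partitions.
No restriction of such a labelling is a Tverberg partition.
So by Theorem~\ref{th:random} we have $\big|B|_U\big|\leq\frac12r^{|U|}$ for every $U\subseteq V'$ with $|U|\geq n_0$.
Furthermore, $m\geq n_0\geq r$ and
\[
\log\frac{2em}{n_0}\ \leq\ \log\big(8000e\sqrt t\,\ell^{3/2}\big)\ \leq\ 10+2\log t\ \leq\ 10\ell .
\]
Hence Theorem~\ref{th:projections} applies to $B$ with our value of $A$, and
\[
\delta'\ \leq\ e^{1-x}\Big(1+\frac xA\Big)^A .
\]

\smallskip
{\em The lower bound.}
If a labelling does not have tolerance $t$, then there is a set $R$ of $t$ vertices such that its restriction to $V-R$ is not a Tverberg partition.
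We have $n-m\geq r(s+t)$.
So the set $V'$ misses $R$ with probability
\[
\prod_{i=0}^{m-1}\Big(1-\frac t{n-i}\Big)\ \geq\ \Big(1-\frac{1-\varepsilon}r\Big)^m\ \geq\ \Big(1-\frac1r\Big)^{(1-\varepsilon)m}\ =\ e^{-(1-\varepsilon)x},
\]
where the second step is Bernoulli's inequality.
Therefore $\delta'\geq\delta\,e^{-(1-\varepsilon)x}$.

\smallskip
{\em Comparison.}
The two bounds give $\delta\leq e^{1-\Lambda}$, where $\Lambda:=\varepsilon x-A\log(1+\frac xA)$.
We show that $\Lambda\geq2$.

Suppose that $s\geq16t$.
Then by~\eqref{eq:s}
\[
x-A\log\Big(1+\frac xA\Big)\ =\ \int_0^x\frac{z\,dz}{A+z}\ \geq\ \frac{x^2}{2(A+x)}\ \geq\ \min\Big\{\frac{s^2}{4A},\frac s4\Big\}\ \geq\ 4t .
\]
As $(1-\varepsilon)x\leq2t$, we get $\Lambda\geq2t\geq2$.

Suppose that $s<16t$.
Then by~\eqref{eq:s} we have $\varepsilon x\geq\frac{s^2}{17t}\geq23A\ell$, while $\log(1+\frac xA)\leq\log(33t)\leq4\ell$.
So $\Lambda\geq19A\ell\geq2$.

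In both cases $\delta\leq e^{-1}<\frac12$.
\qed

\subsection{Proof of Corollary~\ref{cor:exponents}}

If $a>1$, $b>1$ and $c>\frac12$, then the logarithmic factors in Theorem~\ref{th:main} are absorbed by $r^{a-1}d^{\,b-1}t^{c-1/2}$.
Conversely, assume that the bound holds.
By~\eqref{eq:lower} we have $N(r,d,1)-r\geq\frac12rd$.
Letting $r\to\infty$ with $d$ fixed gives $a\geq1$, and letting $d\to\infty$ with $r$ fixed gives $b\geq1$.
Letting $t\to\infty$ in~\eqref{eq:asymptotic} gives $c\geq\frac12-\frac1{2d}$ for every $d\geq2$, and hence $c\geq\frac12$.
\qed

\subsection{Proof of Corollary~\ref{cor:threshold}}

For $r\geq3$ and $d\geq1$ we have $(r-1)(d+1)-r\geq\frac13rd$.
So by Theorem~\ref{th:main} it suffices that
\[
\frac{\sqrt t}{(1+\log t)^{3/2}}\ \geq\ 3C\log(rd).
\]
For $t\geq1$ the left-hand side is at least a positive absolute constant times $t^{1/3}$.
Hence the inequality holds for $t\geq C'\log^3(rd)$ with a suitable absolute constant $C'$.
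\qed

\begin{thebibliography}{99}

\bibitem{AS} A. A. Ageev and M. I. Sviridenko, \emph{Pipage rounding: a new method of constructing algorithms with proven performance guarantee}, J. Comb. Optim. \textbf{8} (2004), 307--328.

\bibitem{AF} A. Andreotti and T. Frankel, \emph{The Lefschetz theorem on hyperplane sections}, Ann. of Math. (2) \textbf{69} (1959), 713--717.

\bibitem{BSS} I. B\'ar\'any, S. B. Shlosman, and A. Sz\H{u}cs, \emph{On a topological generalization of a theorem of Tverberg}, J. London Math. Soc. (2) \textbf{23} (1981), 158--164.

\bibitem{BS} I. B\'ar\'any and P. Sober\'on, \emph{Tverberg's theorem is 50 years old: a survey}, Bull. Amer. Math. Soc. \textbf{55} (2018), 459--492.

\bibitem{BFZ} P. V. M. Blagojevi\'c, F. Frick, and G. M. Ziegler, \emph{Barycenters of polytope skeleta and counterexamples to the topological Tverberg conjecture, via constraints}, J. Eur. Math. Soc. \textbf{21} (2019), 2107--2116.

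\bibitem{DH} J. A. De Loera and T. Hogan, \emph{Stochastic Tverberg theorems with applications in multiclass logistic regression, separability, and centerpoints of data}, SIAM J. Math. Data Sci. \textbf{2} (2020), 1151--1166.

\bibitem{Engstrom} A. Engstr\"om, \emph{A local criterion for Tverberg graphs}, Combinatorica \textbf{31} (2011), 321--332.

\bibitem{Frick} F. Frick, \emph{Counterexamples to the topological Tverberg conjecture}, Oberwolfach Rep. \textbf{12} (2015), 318--321.

\bibitem{GRR} N. Garc\'ia-Col\'in, M. Raggi, and E. Rold\'an-Pensado, \emph{A note on the tolerant Tverberg theorem}, Discrete Comput. Geom. \textbf{58} (2017), 746--754.

\bibitem{Hell} S. Hell, \emph{Tverberg's theorem with constraints}, J. Combin. Theory Ser. A \textbf{115} (2008), 1402--1416.

\bibitem{KM} M. G. Karpovsky and V. D. Milman, \emph{Coordinate density of sets of vectors}, Discrete Math. \textbf{24} (1978), 177--184.

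\bibitem{Larman} D. G. Larman, \emph{On sets projectively equivalent to the vertices of a convex polytope}, Bull. London Math. Soc. \textbf{4} (1972), 6--12.

\bibitem{MW} I. Mabillard and U. Wagner, \emph{Eliminating Tverberg points, I. An analogue of the Whitney trick}, Proc. 30th Symposium on Computational Geometry, ACM, 2014, pp.~171--180.

\bibitem{McDiarmid} C. McDiarmid, \emph{Clutter percolation and random graphs}, Math. Programming Stud. \textbf{13} (1980), 17--25.

\bibitem{Milnor} J. Milnor, \emph{Morse theory}, Annals of Mathematics Studies, vol.~51, Princeton University Press, 1963.

\bibitem{Montanari} A. Montanari, \emph{Estimating random variables from random sparse observations}, European Trans. Telecommunications \textbf{19} (2008), 385--403.

\bibitem{Oezaydin} M. \"Ozaydin, \emph{Equivariant maps for the symmetric group}, preprint, University of Wisconsin--Madison, 1987.

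\bibitem{PP} J. Park and H. T. Pham, \emph{A proof of the Kahn--Kalai conjecture}, J. Amer. Math. Soc. \textbf{37} (2024), 235--243.

\bibitem{RT} P. Raghavendra and N. Tan, \emph{Approximating CSPs with global cardinality constraints using SDP hierarchies}, Proc. 23rd ACM--SIAM Symposium on Discrete Algorithms, 2012, pp.~373--387.

\bibitem{Soberon2015} P. Sober\'on, \emph{Equal coefficients and tolerance in coloured Tverberg partitions}, Combinatorica \textbf{35} (2015), 235--252.

\bibitem{Soberon2018} P. Sober\'on, \emph{Robust Tverberg and colourful Carath\'eodory results via random choice}, Combin. Probab. Comput. \textbf{27} (2018), 427--440.

\bibitem{SS} P. Sober\'on and R. Strausz, \emph{A generalisation of Tverberg's theorem}, Discrete Comput. Geom. \textbf{47} (2012), 455--460.

\bibitem{Tol} \emph{Topological Tverberg theorems with tolerance}, preprint, arXiv:2612.30206, 2026.

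\bibitem{Tverberg} H. Tverberg, \emph{A generalization of Radon's theorem}, J. London Math. Soc. \textbf{41} (1966), 123--128.

\bibitem{Volovikov} A. Yu. Volovikov, \emph{On a topological generalization of the Tverberg theorem}, Math. Notes \textbf{59} (1996), 324--326.

\end{thebibliography}

\end{document}
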